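# Below the Peano thresholds: a sharp transition for degenerate stable-driven SDEs with Hölder drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $n$ differential equations in which an $\alpha$-stable noise, $0<\alpha\le 2$, acts on the first equation only. The Hölder thresholds for the weak well-posedness of such chains come from scaling, and the Peano-type examples that show their optimality concern a single starting point. We determine when these thresholds are a real obstruction. For scalar chains there is a transition near the equation of rank $n/\sqrt2$. Before it, a drift slightly below the threshold can give the law a singular part and destroy uniqueness in law, for every initial distribution. After it, the threshold can be crossed: all weak solutions have densities and, with the possible exception of one borderline equation, uniqueness in law holds for every absolutely continuous initial distribution. For densities, the criterion is necessary and sufficient.

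**Keywords:** degenerate Lévy-driven SDEs, regularization by noise, supercritical drift, decoupling.

**MSC:** Primary 60H10, 60H50; Secondary 35H10, 42B37.

## 1 Introduction

We study the system
$$
\begin{cases}
dX^1_t=dZ_t,\\
dX^k_t=\big[X^{k-1}_t+F_k(t,X^k_t,\dots,X^n_t)\big]dt,\qquad 2\le k\le n,
\end{cases}\tag{1.1}
$$
where each $X^k$ is $\mathbb R^d$-valued, $Z$ is a symmetric $\alpha$-stable process, and the $F_k$ are bounded and Hölder continuous in space. In small time, the $k$-th component fluctuates like $t^{H_k}$, where
$$H_k:=k-1+1/\alpha .$$
By scaling, $F_i$ is a lower order perturbation when its Hölder exponent in $x_j$ exceeds
$$
\frac{H_i-1}{H_j}=\frac{1+\alpha(i-2)}{1+\alpha(j-1)} .\tag{1.2}
$$
We call these numbers the *Peano thresholds*. They are regarded as sharp because, for smaller $\beta$, the drift $F_i=\operatorname{sgn}(x_j)|x_j|^\beta$ produces several solutions from the origin. That example does not say whether anything goes wrong from other starting points, or whether densities are lost.

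We show that the answer depends on the position of the equation in the chain. Set
$$
Q_i^-:=\sum_{k<i}H_k,\qquad Q_i^+:=\sum_{k\ge i}H_k .
$$
When $d=1$, these are the homogeneous dimensions of the variables *hidden* from $F_i$ and of those *visible* to it.

- If $Q_i^-\le Q_i^+$, regularization breaks down just below (1.2). For a suitable drift and any initial law, the solution charges a Cantor set at a prescribed time. As soon as $F_i$ depends on at least two real variables, uniqueness in law fails as well.
- If $Q_i^->dQ_i^+$, regularization persists below (1.2). Every weak solution has a density at every positive time. If $Q_i^->dQ_i^++1$, uniqueness in law holds for all absolutely continuous initial laws.

For $d=1$ the two cases are complementary. In the Brownian case, the first one is then $i-1\le n/\sqrt2$.

**Weak regularization for degenerate chains.** For Brownian noise and Lipschitz drift, density estimates are due to Delarue and Menozzi [DM]. Chaudru de Raynal [C] found the threshold $1/3$ for $n=2$. Chaudru de Raynal and Menozzi [CM] proved weak well-posedness and Krylov estimates above (1.2) for Brownian chains of any length.

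Our starting point is the work of Marino and Menozzi [MM] on stable-like noises with $1<\alpha<2$. They prove well-posedness above the diagonal thresholds $(H_j-1)/H_j$ and give Peano examples below (1.2). Strong uniqueness is studied under larger exponents in [CHM] and [G]; see also the counter-examples of [HR] for additive noise. The positive results just quoted are all subcritical for the scaling of the noise.

**What the drift can learn about the noise.** The following heuristic explains the criterion. A slightly supercritical drift matters over a time $\tau$ only if its oscillations are tuned to the hidden variables, with precision $\tau^{H_k}$ in $x_k$. Otherwise the transport averages it out. For $d=1$, there are $\tau^{-Q_i^-}$ hidden states to distinguish. The drift can hold one tuning in each of $\tau^{-Q_i^+}$ visible boxes.

If there are enough boxes, the drift can measure the hidden state and write it into the digits of the visible one. Our construction is in the spirit of quantized feedback and data-rate theorems in control theory [BL, NE]. If there are too few boxes, most hidden states are out of tune wherever the visible variables are. We prove this with the decoupling theorem of Bourgain, Demeter and Guth [BDG].

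Several ideas come from elsewhere. The use of decoupling for averages over curves goes back to Wolff [W] and Pramanik and Seeger [PS]; related maximal functions are studied in [Z]. Linearizing on small boxes and iterating, as we do, is the approach of [BHS] to variable coefficients. The passage from a short-time approximation to a density follows [FP, DF, R], and the uniqueness argument has the perturbative form of [BP]. Averaging by transport also underlies the uniqueness results of [CJ], for Hamiltonian flows, and of [CHR], for random vector fields. Here the drift is deterministic and nothing is assumed on its divergence.

**Complete model and assumptions.** Write $x=(x_1,\dots,x_n)\in\mathbb R^{nd}$, $Ax=(0,x_1,\dots,x_{n-1})$, $Bz=(z,0,\dots,0)$ and $F=(0,F_2,\dots,F_n)$. Then (1.1) reads
$$dX_t=[AX_t+F(t,X_t)]dt+B\,dZ_t .$$
We always assume:

**[ND]** $Z$ is a symmetric $\alpha$-stable process, $\alpha\in(0,2]$, not supported in a proper subspace of $\mathbb R^d$.

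Brownian motion and cylindrical stable processes are included. Regularity is measured in the following classes.

**[H]** For $0<\gamma<H_k$, the class $\mathcal C_k^\gamma$ consists of the bounded Borel functions $F_k(t,x_k,\dots,x_n)$ such that, uniformly in $t$,
$$|F_k(t,x)-F_k(t,x')|\le C\sum_{j\ge k}|x_j-x_j'|^{\gamma/H_j}.$$

The thresholds (1.2) correspond to the class $\mathcal C_i^{H_i-1}$.

**Organization of the paper.** Section 2 states the results. Section 3 estimates the set of states for which averaging fails. Section 4 derives densities and uniqueness, and Section 5 contains the counter-examples. Elementary lemmas are proved in the Appendix.

## 2 Basic Notations and Main Results

We put $\mathbb T_\tau x=(\tau^{H_k}x_k)_k$ and $|x|_\tau=\max_k\tau^{-H_k}|x_k|$. The total variation norm of a measure is $\|\mu\|$. The *spectrum* of a function is the support of its spatial Fourier transform. The positive constants $C,c$ may change from line to line, and so may $\mathsf b$, which depends only on $n,d,\alpha$.

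A *weak solution* is an adapted càdlàg process satisfying (1.1) on a filtered space for which $Z$ is a Lévy process. Under [H], weak solutions exist for every initial law, by the usual tightness argument for the mollified equations.

**Lemma 2.1.** *Let $Y_t=\int_0^te^{(t-s)A}B\,dZ_s$.*

1. *For $t>0$, $Y_t$ has the law of $\mathbb T_tY_1$. Its density $p_t$ is smooth and everywhere positive, and all its derivatives are integrable.*
2. *The variable $\sup_{s\le1}|Z_s|$ has a moment of order $\alpha/3$. For fixed $t>0$ and $\theta<1/\alpha$, almost surely $|Z_{t+s}-Z_t|=o(|s|^\theta)$ as $s\to0$.*

Our first result crosses the Peano thresholds in the last equations of the chain.

**Theorem 2.2.** *Let $2\le i\le n$ and suppose that $\Delta:=Q_i^--dQ_i^+>0$. There is $\varepsilon=\varepsilon(n,d,\alpha)>0$ such that the following holds whenever $F_k=0$ for $k<i$ and $F_k\in\mathcal C_k^{H_k-1-\varepsilon}$ for $k\ge i$.*

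1. *For every weak solution and every $t>0$, the law of $X_t$ has a density.*
2. *If $\Delta>1$, uniqueness in law holds for every absolutely continuous initial law. Moreover, any two weak solutions having the same law at some time $s>0$ have the same law on $[s,\infty)$.*

Truncated Peano examples belong to these classes, so the restriction on the initial law cannot be removed. The last assertion says that their non-uniqueness is created at time $0$ only.

In the first equations the situation is the opposite.

**Theorem 2.3.** *Let $2\le i\le n$ and suppose that $Q_i^-\le Q_i^+$. Let $0<\gamma<H_i-1$ and $t_0,M,\delta>0$. There exist $F_i\in\mathcal C_i^\gamma$, a compact Lebesgue-null set $\mathcal K$ and a continuous map $\Phi$ on $\mathcal K$ with the following properties. Take $F_k=0$ for $k\ne i$, and any initial law.*

1. *The solution is pathwise unique on $[0,t_0]$. On an event $\Omega_0$ of positive probability,*
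$$(X^i_{t_0},\dots,X^n_{t_0})\in\mathcal K,\qquad (X^1_{t_0},\dots,X^{i-1}_{t_0})=\Phi(X^i_{t_0},\dots,X^n_{t_0}).$$
*If $|X_0|\le M$ almost surely, then $\mathbb P(\Omega_0)\ge1-\delta$.*
2. *If $d(n-i+1)\ge2$, uniqueness in law fails. There are two weak solutions and a Borel set of paths to which their laws give the masses $\mathbb P(\Omega_0)$ and $0$.*

Together, the two theorems give an exact criterion.

**Corollary 2.4.** *Let $d=1$, and perturb only the $i$-th equation. The following are equivalent:*

- *(a) $Q_i^->Q_i^+$;*
- *(b) for some $\gamma<H_i-1$ and all $F_i\in\mathcal C_i^\gamma$, every weak solution has a density at every positive time.*

*If $i<n$ and $Q_i^--Q_i^+\notin(0,1]$, they are also equivalent to:*

- *(c) for some $\gamma<H_i-1$ and all $F_i\in\mathcal C_i^\gamma$, uniqueness in law holds for every absolutely continuous initial law.*

The difference $Q_i^--Q_i^+$ increases by more than $2$ from one equation to the next, so at most one index falls in $(0,1]$. For $\alpha=2$ it equals $(i-1)^2-n^2/2$.

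A diagonal perturbation $F_j(t,x_j)$ corresponds to $n=i=j$. In a scalar chain, its Peano threshold is therefore the threshold for densities when $j=2$, and when $j=3$ and $\alpha\ge1$. It is not when $j=3$ and $\alpha<1$, or when $j\ge4$.

In the kinetic case, densities can be lost at all times with an explicit drift.

**Theorem 2.5.** *Let $d=1$ and $0<\beta<1/(1+\alpha)$. Let $\mathcal K\subset[0,1]$ be the symmetric Cantor set of dimension $\beta$, and let $\mathsf c$ be its Cantor function, which is $\beta$-Hölder. The equation*
$$dX^1_t=dZ_t,\qquad dX^2_t=[X^1_t-\mathsf c(X^2_t)]dt$$
*is strongly well posed, and $\mathbb P(X^2_t\in\mathcal K)>0$ for every starting point and every $t>0$. In particular, no Krylov estimate holds.*

**Remark 2.6 (Above the thresholds).** Suppose that each $F_k$ belongs to $\mathcal C_k^{\gamma_k}$ with $\gamma_k>H_k-1$. Then densities and uniqueness in law hold for all initial laws, as expected from [CM, MM]. This is the easy case of our argument; see the end of Section 4.

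**Remark 2.7 (One visible variable).** The dimension condition in Theorem 2.3(2) is needed. Let $d=1$ and $i=n$. Fix the noise and all initial coordinates except $x_{n-1}$. Increasing $x_{n-1}$ adds a positive constant to the scalar equation for $X^n$, so the solutions are ordered. At each rational time, their possible values form intervals with disjoint interiors, and only countably many of these are non-degenerate. By Fubini's theorem, pathwise uniqueness holds for absolutely continuous initial laws.

**Remark 2.8 (What is left open).** We do not find the optimal $\varepsilon$ in Theorem 2.2, and that theorem is restricted to additive noise and to unperturbed first equations. We do not decide uniqueness when $0<\Delta\le1$ and $i<n$, nor the range $Q_i^+<Q_i^-\le dQ_i^+$ when $d\ge2$.

## 3 Averaging along the Deterministic Flow

Fix $i$. We call $(x_1,\dots,x_{i-1})$ the hidden variables and $(x_i,\dots,x_n)$ the visible ones. Let $\tau>0$ be small. Let $G$ be a bounded Borel vector field, smooth in space, such that $G_k$ depends only on $(t,x_k,\dots,x_n)$ and
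$$\tau|G(t,x)-G(t,x')|_\tau\le|x-x'|_\tau .\tag{3.1}$$
Denote by $\Theta_{s,t}$ the flow of $\dot x=Ax+G(t,x)$ from time $s$ to time $t$.

By (3.1), $|\nabla_jG_k|\le\tau^{-(j-k+1)}$. Since only $j\ge k$ occurs, $G$ is $C/\tau$-Lipschitz for every norm $|\cdot|_\sigma$ with $\sigma\le\tau$. In that norm, $A$ has operator norm $1/\sigma$. Gronwall's lemma gives, for $0\le t-s\le\sigma\le\tau$,
$$|\Theta_{s,t}(x+h)-\Theta_{s,t}(x)-e^{(t-s)A}h|_\sigma\le C\frac\sigma\tau|h|_\sigma .\tag{3.2}$$
On such time intervals, both $\det\nabla\Theta_{s,t}$ and $(1+|\Theta_{s,t}(x)|)/(1+|x|)$ lie between two positive constants.

Let $\eta\in(0,1)$. Let $f(t,x)$ be a scalar Borel function of time and of the visible variables, with $|f|\le1$. Assume that every $\xi$ in its spectrum satisfies
$$|\xi_j|\le2\tau^{-(1+\eta)H_j}\ \text{ for all }j\ge i,\qquad|\xi_j|\ge\tau^{-(1-\eta)H_j}\ \text{ for some }j\ge i.\tag{3.3}$$
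For an interval $I$ with left endpoint $a$, set
$$\mathcal A_I(x)=\frac1{|I|}\int_If(t,\Theta_{a,t}(x))\,dt .$$

**Proposition 3.1.** *Let $q=\max(n^2,2nH_n/\eta)$, let $J$ be an interval of length $\tau^{1+\eta}$, and let $\mathsf Q$ be a unit cube. For small $\tau$, the projection of*
$$\{x\in\mathsf Q:\ |\mathcal A_J(x)|\ge\tau^{\eta/q}\}$$
*on the hidden variables has Lebesgue measure at most $C\tau^{Q_i^--dQ_i^+-\mathsf b\eta}$. The constant $C$ depends only on $n,d,\alpha,\eta$ and $\sup|G|$.*

We use decoupling in the following form.

**Theorem 3.2** ([BDG]). *Let $k\ge1$, $q\ge k(k+1)$, $\epsilon>0$, and let $K$ be a power of $2$. For $1\le l\le K$, let $g_l\in L^q(\mathbb R^k)$ have its spectrum within distance $2K^{-k}$ of the arc $\{(s,\dots,s^k):\ l-1\le Ks\le l\}$. Then*
$$\Big\|\frac1K\sum_lg_l\Big\|_q\le C_{k,q,\epsilon}\,K^{\epsilon-\frac{k(k+1)}{2q}}\Big(\frac1K\sum_l\|g_l\|_q^q\Big)^{1/q}.$$

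For $q=k(k+1)$, this follows from the $\ell^2$ inequality as stated in [GLYZ] and Hölder's inequality. Larger $q$ follow by the standard interpolation with $q=\infty$.

*Proof of Proposition 3.1.* We may take $J=[0,\sigma_0]$ with $\sigma_0=\tau^{1+\eta}$. Replacing $x$ by $x+e^{tA}x_0$ in $f$ and $G$, we may also centre $\mathsf Q$ at the origin. Let $W(x)=(1+|x|)^{-nd-1}$. The main point is the estimate
$$\int|\mathcal A_J|^qW\,dx\le C\tau^{Q_i^--\mathsf b\eta}.\tag{3.4}$$
Below, $K$ is a large power of $2$, independent of $\tau$. Until $K$ is fixed, only the constants written $C_K$ depend on it.

*Step 1: frequency localization.* Take a smooth partition of unity on $\mathbb R^d$ of the following kind. One function is supported in $B(0,2)$. The others are supported in balls $B(\xi^0,K^{-n}|\xi^0|)$ with $|\xi^0|\ge1$, and there are $C_K$ of them in each dyadic shell. Apply it in each visible frequency $\xi_j$. This splits $f$ into at most $C_K|\log\tau|^n$ pieces, each bounded by $C_K$. It suffices to prove (3.4) for one piece, still called $f$.

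Put $\Lambda_j=1$ if the $j$-th cutoff is the first function, and $\Lambda_j=|\xi_j^0|$ otherwise. Define
$$\Lambda(\sigma)=\max_{j\ge i}\Lambda_j\sigma^{H_j},\qquad\Pi(\sigma)=\prod_{m<i}\max\big(1,\Lambda(\sigma)\sigma^{-H_m}\big).$$
Bernstein's inequality gives
$$|f(t,x+h)-f(t,x)|\le C_K\Lambda(\sigma)|h|_\sigma .\tag{3.5}$$
By (3.3), $\max_j\Lambda_j\le C\tau^{-2H_n}$ and $\Lambda(\sigma_0)\ge c\tau^{\mathsf b\eta}$. Hence, for $\sigma\le\sigma_0$,
$$\Pi(\sigma_0)\ge c\tau^{-Q_i^-+\mathsf b\eta},\qquad\Pi(\sigma)^{1/q}\le C\tau^{-\eta},\qquad\Pi(\sigma)=1\ \text{ if }\sigma\max_j\Lambda_j\le1.\tag{3.6}$$

Let $\mathsf a(\sigma)$ be the supremum of $\|\mathcal A_I\|_{L^q(W)}$ over the intervals $I\subset J$ of length $\sigma$. Cut such an interval, with left endpoint $a$, into $K$ equal parts $I_l$, with left endpoints $a_l$. Then
$$\mathcal A_I=\frac1K\sum_l\mathcal B_l,\qquad\mathcal B_l:=\mathcal A_{I_l}\circ\Theta_{a,a_l},\qquad\|\mathcal B_l\|_{L^q(W)}\le C\mathsf a(\sigma/K).\tag{3.7}$$

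Call a scale $\sigma$ *good* if both of the following hold:

- there is $j\ge i$ such that $\Lambda_{j'}\sigma^{H_{j'}}\le K^{-n}\Lambda_j\sigma^{H_j}$ for all other $j'\ge i$;
- none of the numbers $\Lambda(\sigma)\sigma^{-H_m}$, $m<i$, lies in $[1,K^n]$.

Each of the ratios involved is monotone in $\sigma$, and changes by a factor at least $K$ when $\sigma$ is divided by $K$. Thus at most $\mathsf b$ of the scales $\sigma_0K^{-r}$, $r\in\mathbb N$, fail to be good.

*Step 2: the gain at a good scale.* Let $\sigma$ be good, with dominant index $j$, and suppose that $\Pi(\sigma)>1$. Let $m_0<i$ be the least index such that $\Lambda(\sigma)\sigma^{-H_{m_0}}>K^n$, and put $k=j-m_0\le n-1$. Then $\Lambda_j\sigma^k>K^n$, so the $j$-th cutoff is not the first function. Moreover,
$$\frac{\Pi(\sigma)}{\Pi(\sigma/K)}\le\prod_{m_0\le m<i}K^{j-m}\le K^{k(k+1)/2}.\tag{3.8}$$

For $u\in\mathbb R^k$, let $h(u)\in\mathbb R^{nd}$ have the blocks
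$$h_{j-r}(u)=r!\,u_r\,\sigma^{-r}\,\xi_j^0/|\xi_j^0|^2,\qquad1\le r\le k,$$
and let its other blocks vanish. Then
$$|h(u)|_\sigma\le C|u|/\Lambda(\sigma),\qquad|h(u)|\le CK^{-n}|u|.\tag{3.9}$$
For $\xi$ in the spectrum of $f$ and $s\in[0,1]$, the dominance of $j$ gives
$$\xi\cdot e^{s\sigma A}h(u)=\sum_{r=1}^ku_r\big(s^r+O(K^{-n})\big).$$
Therefore, for fixed $x$ and large $K$, the function
$$g_l(x,u)=\frac1{|I_l|}\int_{I_l}f\big(t,\Theta_{a,t}(x)+e^{(t-a)A}h(u)\big)dt$$
has its spectrum in $u$ within distance $K^{-k}$ of the $l$-th arc of the moment curve. By (3.2), (3.5) and (3.9),
$$|g_l(x,u)-\mathcal B_l(x+h(u))|\le C_K\tau^\eta|u|.\tag{3.10}$$

Choose a Schwartz function $\chi$ on $\mathbb R^k$ with spectrum in the unit ball and $\int|\chi|^q=1$. Let $\pi(du)=K^{-k^2}|\chi(K^{-k}u)|^qdu$. The second bound in (3.9) shows that $\int W(x-h(u))\pi(du)$ is comparable to $W(x)$, uniformly in $K$. So, for any function $\mathcal B$, the norm of $\mathcal B(x+h(u))$ in $L^q(W\otimes\pi)$ is comparable to $\|\mathcal B\|_{L^q(W)}$.

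Apply Theorem 3.2 to the functions $g_l(x,u)\chi(K^{-k}u)$, with $\epsilon=\eta/(2q)$, and take the $L^q(W)$ norm in $x$. Using (3.7), (3.8) and (3.10), we obtain
$$\mathsf a(\sigma)\le CK^{\eta/(2q)}\Big(\frac{\Pi(\sigma/K)}{\Pi(\sigma)}\Big)^{1/q}\mathsf a(\sigma/K)+C_K\tau^\eta .$$
We now fix $K$ so large that this constant $C$ is at most $K^{\eta/(2q)}$.

*Step 3: iteration.* Put $\bar{\mathsf a}=\Pi^{1/q}\mathsf a$. By Step 2 and (3.6), at a good scale with $\Pi(\sigma)>1$,
$$\bar{\mathsf a}(\sigma)\le K^{\eta/q}\,\bar{\mathsf a}(\sigma/K)+C_K .$$
At any scale, (3.7) gives $\bar{\mathsf a}(\sigma)\le C_K\bar{\mathsf a}(\sigma/K)$.

Iterate from $\sigma_0$ until $\Pi=1$, where $\bar{\mathsf a}\le C_K$. By (3.6), the number $r$ of steps satisfies $K^r\le C_K\tau^{-2H_n}$. At most $\mathsf b$ of these steps are not good. Hence $\bar{\mathsf a}(\sigma_0)^q\le C\tau^{-2H_n\eta}$, and the lower bound on $\Pi(\sigma_0)$ yields (3.4).

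*Step 4: projection.* Return to the original $f$. By (3.2) and (3.3), $\mathcal A_J$ is $C\tau^{-H_n\eta}$-Lipschitz for $|\cdot|_\tau$. Suppose that $|\mathcal A_J(x)|\ge\tau^{\eta/q}$. Then $|\mathcal A_J(x+h)|\ge\tau^{\eta/q}/2$ for all visible displacements $h$ with $|h|_\tau\le\tau^{(H_n+2)\eta}$. These displacements fill a set of measure at least $c\tau^{dQ_i^++\mathsf b\eta}$. The proposition follows from (3.4), Chebyshev's inequality and Fubini's theorem. ∎

## 4 Densities and Uniqueness in Law

We prove Theorem 2.2. The parameters are chosen in this order: $\eta$ small in terms of $n,d,\alpha$; $q$ as in Proposition 3.1; $\kappa$ much smaller than $\eta/q$; and $\varepsilon=\kappa/10$.

### 4.1 Decomposition of the Drift

Let $\varphi$ be an even Schwartz function whose Fourier transform equals $1$ for $\max_k|\xi_k|\le1$ and $0$ for $\max_k|\xi_k|\ge2$. Put $\varphi_\rho=(\det\mathbb T_\rho)^{-1}\varphi\circ\mathbb T_\rho^{-1}$ and $\psi_\rho=\varphi_{\rho/2}-\varphi_\rho$. By [H],
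$$|F_k-F_k*\varphi_\rho|\le C\rho^{H_k-1-\varepsilon},\qquad|\nabla_j(F_k*\varphi_\rho)|\le C\rho^{H_k-1-\varepsilon-H_j}.$$
For small $\tau$, define
$$G=F*\varphi_{\tau^{1-\kappa}},\qquad\tilde F=F*\varphi_{\tau^{1+\kappa}},\qquad f=\tilde F-G .$$
Since $H_k-1\ge1/2$ for $k\ge2$, we have
$$\tau|F-\tilde F|_\tau\le C\tau^{\kappa/4},\qquad\tau|G(t,x)-G(t,x')|_\tau\le C\tau^{\kappa/2}|x-x'|_\tau,\tag{4.1}$$
$$\tau|f|_\tau\le C\tau^{-\mathsf b\kappa},\qquad\tau|f(t,x)-f(t,x')|_\tau\le C\tau^{-\mathsf b\kappa}|x-x'|_\tau.\tag{4.2}$$

The field $G$ satisfies (3.1), and each scalar component of $f$ satisfies (3.3). Normalize these components by the bound (4.2). For $J=[a,b]$ of length $\tau^{1+\eta}$, let $\mathcal R_J$ be the union of the corresponding sets $\{|\mathcal A_J|\ge\tau^{\eta/q}\}$. Then
$$\Big|\int_Jf(r,\Theta_{a,r}(x))dr\Big|_\tau\le C\tau^{\eta-\mathsf b\kappa}\big(\tau^{\eta/q}+\mathbf 1_{\mathcal R_J}(x)\big).\tag{4.3}$$

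Call a compact time interval $\mathcal I$ *admissible* for a solution $X$ if $0\notin\mathcal I$, or if $X_0$ has a bounded density with compact support.

**Lemma 4.1.** *If $\mathcal I$ is admissible and $J=[a,b]\subset\mathcal I$, then $\mathbb P(X_a\in\mathcal R_J)\le C\tau^{\Delta-\mathsf b\eta}$.*

*Proof.* Let $X^0_a=e^{aA}X_0+Y_a$. Its hidden variables are those of $X_a$, and $|X_a-X_a^0|\le C$.

The density $p^0$ of $X^0_a$ satisfies $\sum_{\mathsf Q}\sup_{\mathsf Q}p^0\le C$, where the sum runs over the unit cubes of a grid. Indeed, if $0\notin\mathcal I$, then $p^0$ is a mixture of translates of $p_a$, and we use Lemma 2.1 and the Sobolev inequality on each cube. Otherwise, $p^0$ is a mixture of translates of the density of $e^{aA}X_0$.

By Proposition 3.1, $\mathbb P(X_a\in\mathcal R_J\cap\mathsf Q)$ is at most $C\tau^{\Delta-\mathsf b\eta}$ times the supremum of $p^0$ on a bounded neighbourhood of $\mathsf Q$. It remains to sum over $\mathsf Q$. ∎

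### 4.2 Control of the Remainder

For a bounded drift $V$ with bounded spatial derivatives, let $X^{V,s,x}$ solve (1.1) with $V$ in place of $F$, starting from $x$ at time $s$. Put $P^V_{s,t}g(x)=\mathbb E\,g(X_t^{V,s,x})$. We write $[g]_\tau$ for the Lipschitz constant of $g$ with respect to $|\cdot|_\tau$.

A *weighted law from time $s$* is a family $\mu_r=\mathbb E[\zeta\mathbf 1_{\{X_r\in\cdot\}}]$, $r\ge s$, where $X$ is a weak solution and $\zeta\in[0,1]$ is $\mathcal F_s$-measurable. For $s\le a\le b$ and $v\in C_b^\infty$, it satisfies
$$\langle\mu_b,v\rangle-\langle\mu_a,P^{\tilde F}_{a,b}v\rangle=\int_a^b\big\langle\mu_r,(F-\tilde F)(r,\cdot)\cdot\nabla P^{\tilde F}_{r,b}v\big\rangle dr.\tag{4.4}$$
To see this, note that the equations become pathwise ODEs once $Y$ is subtracted. Hence $r\mapsto v(X_b^{\tilde F,r,X_r})$ is absolutely continuous, with derivative
$$(F-\tilde F)(r,X_r)\cdot\nabla_x\big[v(X_b^{\tilde F,r,x})\big]_{x=X_r}.$$
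Multiply by $\zeta$ and take expectations, using that $X_b^{\tilde F,r,x}$ is independent of $\mathcal F_r$.

**Proposition 4.2.** *Let $\mu$ be a weighted law from time $s$, or the difference of two such laws. Suppose that $[s,t]$ lies in a fixed admissible interval and that $t-s\le\tau$. Then, for $g\in C_b^\infty$,*
$$|\langle\mu_t,g\rangle-\langle\mu_s,P^G_{s,t}g\rangle|\le C[g]_\tau\Big(\tau^{\kappa/4}\sup_{s\le r\le t}\|\mu_r\|+\tau^{\Delta-\mathsf b\eta}\Big).$$

*Proof.* Assume that $[g]_\tau=1$ and put $v_r=P^G_{r,t}g$. By (4.1), $[v_r]_\tau\le C$. Cut $[s,t]$ into at most $\tau^{-\eta}$ intervals of length $\tau^{1+\eta}$ and one shorter interval. On each interval $J=[a,b]$,
$$\langle\mu_b,v_b\rangle-\langle\mu_a,v_a\rangle=\big[\langle\mu_b,v_b\rangle-\langle\mu_a,P^{\tilde F}_{a,b}v_b\rangle\big]+\langle\mu_a,(P^{\tilde F}_{a,b}-P^G_{a,b})v_b\rangle.$$
Since $\tau^{\eta-\mathsf b\kappa}\le1$, the flow with drift $\tilde F$ is $C$-Lipschitz for $|\cdot|_\tau$ on $J$. By (4.4) and (4.1), the bracket is at most $C\tau^{\eta+\kappa/4}\sup_r\|\mu_r\|$.

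For the last term, write $\tilde X=X^{\tilde F,a,x}$ and $D=\tilde X-X^{G,a,x}$. By (4.2), $|D_r|_\tau\le C\tau^{\eta-\mathsf b\kappa}$ on $J$. This is enough for the shorter interval. On the others, we insert this bound in the equation for $D$ and get
$$|D_b|_\tau\le\Big|\int_Jf(r,\tilde X_r)dr\Big|_\tau+C\tau^{2\eta-\mathsf b\kappa}.$$
Next,
$$\sup_{r\in J}|\tilde X_r-\Theta_{a,r}(x)|_\tau\le C\tau^{\eta-\mathsf b\kappa}+C\tau^{-1/\alpha}\sup_{r\in J}|Z_r-Z_a|.$$
By scaling and Lemma 2.1, the minimum of $1$ and the right-hand side has expectation at most $C\tau^{\eta/3}$. So (4.2) and (4.3) give
$$|(P^{\tilde F}_{a,b}-P^G_{a,b})v_b(x)|\le C\,\mathbb E|D_b|_\tau\le C\tau^{\eta-\mathsf b\kappa}\big(\tau^{\eta/q}+\mathbf 1_{\mathcal R_J}(x)\big).$$
Integrate against $|\mu_a|$, apply Lemma 4.1 and sum over the intervals. Since $\eta/q-\mathsf b\kappa\ge\kappa/4$, the result follows. ∎

Now take $\rho=\tau^{1+\kappa/(8H_n)}$ and a Borel function $h$ with $|h|\le1$. Both $[\psi_\rho*h]_\tau$ and $[\varphi_\rho*h]_\tau$ are at most $C\tau^{-\kappa/8}$. By (4.1) and Gronwall's lemma,
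$$X_t^{G,t-\tau,x}=\Theta_{t-\tau,t}(x)+Y'+e,\qquad|e|_\tau\le C\tau^{\kappa/2-1/\alpha}\sup_{t-\tau\le r\le t}|Z_r-Z_{t-\tau}|,$$
where $Y'$ has density $p_\tau$. As $\psi_\rho$ has mean zero, Lemma 2.1 gives $\|\psi_\rho*p_\tau\|_{L^1}\le C(\rho/\tau)^{H_1}$. Consequently,
$$|P^G_{t-\tau,t}(\psi_\rho*h)|\le C(\rho/\tau)^{H_1}+C\,\mathbb E\big[1\wedge\tau^{-\kappa/8}|e|_\tau\big]\le C\tau^c.$$
If $t-s\ge\tau$, Proposition 4.2 on $[t-\tau,t]$ therefore yields
$$\|\psi_\rho*\mu_t\|_{L^1}\le C\tau^c\sup_{s\le r\le t}\|\mu_r\|+C\tau^{\Delta'},\qquad\Delta':=\Delta-\mathsf b\eta.\tag{4.5}$$
If instead $t-s\le\tau$ and $\mu_s=0$, Proposition 4.2 gives the same bound directly, for both $\psi_\rho$ and $\varphi_\rho$. We choose $\eta$ so that $\Delta'>0$, and so that $\Delta'>1$ when $\Delta>1$.

### 4.3 Proof of Theorem 2.2

*Densities.* Let $\mu_t$ be the law of $X_t$, with $t>0$, and use the admissible interval $[t/2,t]$. In the sense of distributions,
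$$\mu_t=\varphi_{\rho_0}*\mu_t+\sum_{l\ge0}\psi_{2^{-l}\rho_0}*\mu_t.\tag{4.6}$$
By (4.5), the series converges in $L^1$. So $\mu_t$ has a density.

*Uniqueness.* Let $\Delta>1$. Let $\mu=\mu^1-\mu^2$ be a difference of weighted laws from time $s$, on an admissible interval.

Suppose first that $\mu_s=0$. For small $T$, put $m=\sup_{s\le r\le s+T}\|\mu_r\|$ and $\rho_0=T^{1+\kappa/(8H_n)}$. For $t\le s+T$, every term of (4.6) obeys the bound (4.5). Summing gives $m\le CT^cm+CT^{\Delta'}$, hence $m\le CT^{\Delta'}$.

In general, multiply the weight of each $\mu^l$ by $d(\mu^1_s\wedge\mu^2_s)/d\mu^l_s$, evaluated at the position of the corresponding solution at time $s$. The new weighted laws agree at time $s$, and the masses of the discarded parts add up to $\|\mu_s\|$. Thus
$$\|\mu_{s+T}\|\le\|\mu_s\|+CT^{\Delta'} .$$
Iterate this inequality and let $T\to0$. Since $\Delta'>1$, the function $t\mapsto\|\mu_t\|$ is non-increasing.

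Two solutions with the same law at time $s$ thus have the same marginals afterwards. Using the weights $\prod_lg_l(X_{t_l})$ with $0\le g_l\le1$, and induction on the number of times, they have the same finite-dimensional distributions. This applies when $s>0$, and when $s=0$ and the initial density is bounded with compact support. A general absolutely continuous initial law reduces to the latter case by conditioning on $X_0$ belonging to the sets of a countable partition. ∎

In the setting of Remark 2.6, take $G=\tilde F=F*\varphi_\tau$. Then $f=0$, and (4.1) holds for some $\kappa>0$. The same proof applies without the sets $\mathcal R_J$, hence without any admissibility condition.

## 5 Counter-examples to Absolute Continuity and Uniqueness

### 5.1 The Cantor Drift

We begin with Theorem 2.5. The point is that a singular function provides a Peano-type sink for almost every value of the velocity.

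*Proof of Theorem 2.5.* The drift $-\mathsf c$ is continuous and non-increasing, so the equation has a unique solution for each path of $Z$.

Choose $\beta<\beta'<1/(1+\alpha)$, and put $\theta=\beta'/(1-\beta')<1/\alpha$ and $\varrho=2^{-1/\beta}$. By the Borel–Cantelli lemma, almost every $v\in(0,1)$ satisfies $\operatorname{dist}(v,2^{-k}\mathbb Z)\ge2^{-k}k^{-2}$ for large $k$. Let $y_v\in\mathcal K$ solve $\mathsf c(y_v)=v$. If $|y-y_v|\ge\varrho^k$, an endpoint of an interval of the $k$-th generation lies between $y$ and $y_v$. Hence $|\mathsf c(y)-v|\ge\varrho^{k\beta}k^{-2}$.

It follows that, for small $\sigma\in(0,t)$, there is a set $V$ of positive measure such that
$$|\mathsf c(y)-v|\ge(3+\theta)|y-y_v|^{\beta'}\qquad\text{for }v\in V,\ |y-y_v|\le\sigma^{1+\theta}.$$
After shrinking $V$, all the points $y_v$ lie in one open interval $I$ of length $\sigma^{1+\theta}$. Consider the event
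$$\{|Z_{t-s}-Z_t|\le s^\theta\text{ for }0\le s\le\sigma\}\cap\{X^2_{t-\sigma}\in I\}\cap\{X^1_t\in V\},$$
and on it put $v=X^1_t$. Whenever $|X^2_{t-s}-y_v|\ge s^{1+\theta}$, the point $X^2$ moves towards $y_v$ with speed at least $(2+\theta)s^\theta$. So the inequality $|X^2_{t-s}-y_v|\le s^{1+\theta}$, true for $s=\sigma$, persists down to $s=0$. Thus $X^2_t=y_v\in\mathcal K$.

It remains to see that this event has positive probability. Its first condition does for small $\sigma$, by Lemma 2.1. Conditioning on the increments of $Z$ over $[t-\sigma,t]$, we only need $\mathbb P(X_{t-\sigma}\in V'\times I)>0$ for each translate $V'$ of $V$. Over a time shorter than $|I|/4$, the drift $\mathsf c$ displaces $X^2$ by less than $|I|/4$. The claim then follows from the positivity of the density in Lemma 2.1. ∎

### 5.2 A Deterministic Coding Problem

We turn to Theorem 2.3. From now on, $|\cdot|$ is the supremum norm. Let $\nu=n-i+1$ and $\mathcal V=(\mathbb R^d)^\nu$. The visible variables solve
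$$\dot y=Ny+E\big(v(t)+F(t,y)\big),\tag{5.1}$$
where $Ny=(0,y_1,\dots,y_{\nu-1})$, $Eu=(u,0,\dots,0)$, $v=X^{i-1}$ and $F=F_i$. In this subsection the critical time is $0$.

For $\theta<1/\alpha$, put $h_k=k-1+\theta$, $g=h_{i-1}$, $\tilde Q^-=\sum_{k<i}h_k$ and $\tilde Q^+=\sum_{k\ge i}h_k$. Choose $\theta>0$ so close to $1/\alpha$ that
$$\tilde Q^-<\tilde Q^+,\qquad\gamma/H_j<g/h_j\quad(j\ge i).\tag{5.2}$$
This is possible even if $Q_i^-=Q_i^+$, because the first sum then has more terms. Fix $\theta'\in(\theta,1/\alpha)$ and put $g'=i-2+\theta'$. Let $\mathbb D_\tau y=(\tau^{g+l}y_l)_l$ and $S_Ly=(L^ly_l)_l$.

For $\lambda\in(0,1/8]$, set $\tau_k=\lambda^k$ and $s_k=-\tau_k/2$. Let $\mathcal P$ be the space of $\mathbb R^d$-valued polynomials of degree at most $i-2$. A *controlled curve* is a solution of $\dot\Gamma=N\Gamma+EU$ with a bounded control $U$. We need three elementary lemmas.

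**Lemma 5.1 (Prediction).** *If $P\in\mathcal P$ satisfies $|P(s_l)|\le\tau_l^g$ for $k-i+1\le l<k$, then $|P(t)|\le C\lambda^{-\tilde Q^-}\tau_k^g$ for $|t|\le\tau_k$. The constant $C$ does not depend on $\lambda$.*

**Lemma 5.2 (Routing).** *There is $C_0=C_0(d,\nu)\ge6$ with the following property. Take finitely many distinct initial points in $\mathcal V$ and assign to them distinct final points, all of norm at most $6$. If $d\nu=1$, assume that the assignment is increasing. On any time interval of length between $1/8$ and $1/2$, these points can be joined by controlled curves that are bounded by $C_0$ and pairwise distinct at each time.*

**Lemma 5.3 (Feedback).** *Let $\mathsf K\zeta=-\sum_l\binom\nu l\zeta_l$. There is $C_*\ge1$ such that, for $L\ge1$, every solution of*
$$\dot\zeta=L\big(N\zeta+E(\mathsf K\zeta+u)\big)\tag{5.3}$$
*satisfies, for $s\ge s'$,*
$$|\zeta(s)|\le C_*\big(e^{-L(s-s')/2}|\zeta(s')|+\sup|u|\big).$$
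*If $u=u_0+u_1$ with $u_0$ Lipschitz, then also*
$$|\zeta_\nu(s)-u_0(s)|\le C_*\big(e^{-L(s-s')/2}(|\zeta(s')|+|u_0(s')|)+\sup|u_1|+L^{-1}\sup|\dot u_0|\big).$$

The second bound says that a strong feedback measures the unknown forcing.

For $\epsilon\in(0,1/4)$, put $\epsilon_k=\epsilon(k+1)^{-2}$. Let $\mathcal G$ be the compact set of those $P\in\mathcal P$ for which
$$|P(s_k)|\le\tfrac12\tau_k^g\quad(1-i\le k<0),\qquad\operatorname{dist}\big(\tau_k^{-g}P(s_k),\mathbb Z^d\big)\le\tfrac12-\epsilon_k\quad(k\ge0).$$

**Proposition 5.4.** *There is $\lambda$ such that, for every $\epsilon\in(0,1/4)$, one can find $\eta>0$, a continuous injection $\Xi:\mathcal G\to\mathcal V$ with Lebesgue-null range, and $F\in\mathcal C_i^\gamma$ with the following properties. The drift vanishes for $|t|>1$, and it is Lipschitz in $y$, uniformly for $t$ away from $0$. For all $P\in\mathcal G$ and all càdlàg $v$:*

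1. *If $|v(t)-P(t)|\le\eta|t|^{g'}$ on $[-1,0]$ and $|y(-1)|\le\eta$, the solution of (5.1) satisfies $y(0)=\Xi(P)$.*
2. *If $d\nu\ge2$ and $v(t)-P(t)=o(t^g)$ as $t\downarrow0$, then (5.1) has two distinct solutions $y^\pm$ on $[0,\infty)$ starting from $\Xi(P)$. Each $y^\pm(t)$ is a Borel function of $P$ and $v|_{[0,t]}$.*

*Proof. Step 1: the code.* For $P\in\mathcal G$ and $k\ge0$, let $n_k(P)\in\mathbb Z^d$ be the point nearest to $\tau_k^{-g}P(s_k)$. Two polynomials belong to the same *class of generation $k$* if they share $n_0,\dots,n_{k-1}$. Choose a representative in each class, and let $P_k$ represent the class of $P$. The $k$-th *digit* of $P$ is
$$a_k=n_k(P)-n_k(P_k).$$
By induction, $a_0,\dots,a_{k-1}$ determine the class of generation $k$.

Lemma 5.1 gives
$$|P(t)-P'(t)|\le C\lambda^{-\tilde Q^-}\tau_k^g\qquad(|t|\le\tau_k)\tag{5.4}$$
for $P,P'$ in the same class of generation $k$. Hence all digits lie in
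$$\mathcal D=\{a\in\mathbb Z^d:|a|\le\bar a\},\qquad\bar a=C\lambda^{-\tilde Q^-}+1 .$$
The whole sequence of digits determines $P$, because $g>i-2$.

Put $C_1=3(2C_0+15)$. The unit ball contains at least $C_1^{-d\nu}\lambda^{-d\tilde Q^+}$ points of the lattice $C_1\mathbb D_\lambda\mathbb Z^{d\nu}$. By (5.2), we can fix $\lambda$ so small that $\#\mathcal D\le C_1^{-d\nu}\lambda^{-d\tilde Q^+}$. Choose distinct such lattice points $z_a$, $a\in\mathcal D$, increasing in $a$ if $d\nu=1$. Define
$$\Xi_k(P)=\sum_{0\le l<k}\mathbb D_{\tau_l}z_{a_l},\qquad\Xi=\lim_k\Xi_k .$$
The map $\Xi$ is continuous and injective. Its range is covered by $(\#\mathcal D)^k$ boxes of volume $C\lambda^{kd\tilde Q^+}$, so it is Lebesgue-null.

*Step 2: the planned motion for $t<0$.* Define controlled curves $\Gamma_a$ on $[-1,0]$, with right-continuous controls $U_a$, as follows.

- On $[-1,-\frac12]$, $\Gamma_a=0$.
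- On $[-\frac12,-\frac38)$, $U_a=a/\bar a$. The last block of $\Gamma_a(s)$ is then $(a/\bar a)(s+\frac12)^\nu/\nu!$.
- On $[-\frac38,-\frac14]$, Lemma 5.2 leads the curves to the points $e^{-N/4}z_a$.
- On $[-\frac14,0]$, $\Gamma_a(s)=e^{sN}z_a$.

Stage $k\ge0$ consists of the times $t=\tau_ks$ with $s\in[-1,-\lambda)$. Let $L_k=L/\epsilon_k$, where $L$ is large. During stage $k$, we want $F$ to satisfy
$$y=e^{tN}\Xi_k+\mathbb D_{\tau_k}\big(\Gamma_{a_k}(s)+S_{L_k}^{-1}\zeta\big)\ \Longrightarrow\ F(t,y)=-P_k(t)+\tau_k^g\big(U_{a_k}(s)+\mathsf K\zeta\big).\tag{5.5}$$
Under this rule, (5.1) becomes (5.3) with gain $L_k$ and forcing $u=u_0+u_1$, where
$$u_0(s)=\tau_k^{-g}(P-P_k)(\tau_ks),\qquad u_1(s)=\tau_k^{-g}(v-P)(\tau_ks).$$
By (5.4), $|u_0|+|\dot u_0|\le C_2$ on $[-1,1]$, for some $C_2\ge1$ independent of $k$. Put
$$R_1=C_*(C_2+2),\qquad R_0=4^\nu\lambda^{-g-\nu}R_1,\qquad R=C_*(R_0+C_2+1).$$

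The *reading interval* is $[-\frac12,-\frac12+\frac{\epsilon_k}{4C_2}]$. We call $\zeta$ *allowed* for $P$ at time $s$ if $|\zeta|\le R$ and if, when $s$ is in the reading interval,
$$|\zeta_\nu+\tau_k^{-g}P_k(s_k)-n_k(P)|\le\tfrac12-\tfrac{\epsilon_k}2.\tag{5.6}$$
We will impose (5.5) for allowed $\zeta$ only.

Let us check that the planned motion is always allowed. Once $L$ is fixed, choose $\eta$ so that $\eta\tau_k^{g'-g}\le1/L_k$ for all $k$, and $\eta L_0^\nu\le R_0$. Under the hypotheses of (1), we then have $|u_1|\le1/L_k$, and $|\zeta|\le R_0$ at the start of stage $0$.

Suppose that $|\zeta|\le R_0$ at the start of stage $k$. For large $L$, Lemma 5.3 gives $|\zeta|\le R$ throughout the stage and $|\zeta|\le R_1$ at its end. The change of stage replaces $\zeta$ by $S_{L_{k+1}}\mathbb D_\lambda^{-1}S_{L_k}^{-1}\zeta$, whose norm is at most $R_0$. On the reading interval, Lemma 5.3 also gives
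$$|\zeta_\nu(s)-u_0(-\tfrac12)|\le C/L_k+\epsilon_k/4\le\epsilon_k/2 .$$
Since $P\in\mathcal G$, this implies (5.6). Finally, the planned motion tends to $\Xi(P)$ as $t\uparrow0$.

*Step 3: regularity of the drift.* Take two allowed configurations at the same time of stage $k$. Let $y,y'$ be their positions and $F,F'$ the values prescribed by (5.5). We claim that $|F-F'|\le\omega_k(y-y')$, where
$$\omega_k(y)=C\sum_{l=0}^k\tau_l^g\min\big(1,(l+1)^{2\nu+2}|\mathbb D_{\tau_l}^{-1}y|\big).$$
There are three cases.

(a) *The digits agree before rank $k$, and either $a_k=a_k'$ or $s<-\frac12$.* Then $F-F'=\tau_k^g\mathsf K(\zeta-\zeta')$ and $\zeta-\zeta'=S_{L_k}\mathbb D_{\tau_k}^{-1}(y-y')$. The claim follows.

(b) *The first difference is at rank $k$, and $s\ge-\frac12$.* Since $|F-F'|\le C\tau_k^g$, it suffices to show that
$$|\mathbb D_{\tau_k}^{-1}(y-y')|\ge\epsilon_kL_k^{-\nu}.$$
Pick a coordinate in which, say, $a_k>a_k'$, and look at it in the last block. On the reading interval, $\Gamma_{a_k}-\Gamma_{a_k'}$ is non-negative there, and $\zeta_\nu-\zeta_\nu'\ge\epsilon_k$ by (5.6). From then until time $-\frac38$, the difference is at least
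$$c\epsilon_k^\nu-2RL_k^{-\nu}=(cL^\nu-2R)L_k^{-\nu}.$$
After time $-\frac38$, the curves stay a fixed distance apart, while $|S_{L_k}^{-1}(\zeta-\zeta')|\le2R/L$. In each case the bound holds for large $L$.

(c) *The first difference is at a rank $l<k$.* The vector $\mathbb D_{\tau_{l+1}}^{-1}(y-e^{tN}\Xi_{l+1})$ has norm at most $2e+C_0+1$, and the same holds for $y'$. In the same units, the two centres $e^{tN}\Xi_{l+1}$ are at distance at least $C_1/e$. Hence $|\mathbb D_{\tau_{l+1}}^{-1}(y-y')|\ge1$. The polynomials $P_k,P_k'$ belong to the same class of generation $l$, so $|F-F'|\le C\tau_{l+1}^g$ by (5.4).

This proves the claim, and shows in particular that (5.5) is unambiguous. The function $\omega_k$ is even, subadditive and Lipschitz. By (5.2), uniformly in $k$, it is bounded and satisfies
$$\omega_k(y)\le C\sum_{j\ge i}|y_{j-i+1}|^{\gamma/H_j}.$$
Extend each coordinate of $F(t,\cdot)$ to $\mathcal V$ by McShane's formula $\inf\{F'+\omega_k(y-y')\}$, taken over the allowed configurations. A countable dense family of configurations suffices, so $F$ is Borel.

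The resulting drift has the required regularity. As it is Lipschitz away from $t=0$, the planned motion is the only solution. This proves (1). If $d\nu=1$, we put $F=0$ for $t\ge0$ and stop here.

*Step 4: branching for $t>0$.* Let $d\nu\ge2$, and let $e_*$ be a unit vector in the first block. Stage $k$ now consists of the times $t=\tau_ks$ with $s\in(\lambda,1]$, so the stages occur in decreasing order of $k$. Each stage will erase one digit and preserve a sign.

On $[\lambda,\frac12]$, put $\Gamma_a^\pm(s)=e^{sN}(z_a\pm\mathbb D_\lambda e_*)$. These curves stay at mutual distance at least some $c_1\in(0,1]$. Let $c_*=c_1/(8C_*)$. On $[\frac12,1]$, Lemma 5.2 leads them to the distinct points
$$\pm e^Ne_*+c_*Ea/\bar a ,$$
and they stay at mutual distance at least some $c_2\in(0,1]$.

Impose (5.5) with these curves and their controls, and with a large constant gain $L'$. A vector $\zeta$ is now allowed if $|\zeta|\le L'c_1/4$ for $s<\frac12$, and $|\zeta|\le L'c_2/4$ for $s\ge\frac12$. Step 3 applies again, with the pair $(a_k,\pm)$ in place of $a_k$. Cases (a) and (c) are unchanged. In case (b), the rescaled distance is at least $\min(c_1,c_2)/2$. This defines $F$ on $(0,1]$, and we put $F(0,\cdot)=0$.

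Under the hypothesis of (2), $|u|\le C_2+1$ in all stages of large rank $k\ge k_0$. Fix a sign. Passing from stage $k+1$ to stage $k$ replaces $\zeta$ by
$$\mathbb D_\lambda\big(\zeta+L'c_*Ea_{k+1}/\bar a\big).$$
Suppose that $|\zeta|\le R_1$ at the end of stage $k+1$. Then $|\zeta|\le R_1+L'c_*$ at the start of stage $k$. For large $L'$, Lemma 5.3 gives $|\zeta|\le L'c_1/4$ on $[\lambda,\frac12]$, and $|\zeta|\le R_1\le L'c_2/4$ on $[\frac12,1]$. So the planned motion remains allowed.

Let $y^{\pm,m}$ be the unique solution of (5.1) on $[\tau_m,\infty)$ that starts stage $m-1$ with $\zeta=0$. It follows the planned motion with the chosen sign until time $\tau_{k_0}$. For two values of $m$, the difference of the vectors $\zeta$ solves (5.3) with $u=0$, so it is at least halved in each stage.

Hence $y^{\pm,m}$ converges to a solution $y^\pm$ on $(0,\infty)$, which has the stated measurability. It follows the planned motion near $0$, so $y^\pm(0+)=\Xi(P)$. By case (b), $y^+(t)\ne y^-(t)$ for small $t>0$. ∎

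### 5.3 Proof of Theorem 2.3

By self-similarity we may take $t_0=2$. With $F$ from Proposition 5.4 and a large number $\ell$, put
$$F_i(t,y)=\ell F(t-2,y/\ell).$$
This drift vanishes before time $1$ and is Lipschitz away from time $2$. So the solution is pathwise unique on $[0,2]$. Set
$$v(t)=X^{i-1}_{2+t},\qquad P(t)=\sum_{l=0}^{i-2}X_2^{i-1-l}\,\frac{t^l}{l!}.$$
By Lemma 2.1, $v(t)-P(t)=o(|t|^{g'})$ almost surely. Define
$$\Omega_0=\Big\{P/\ell\in\mathcal G,\quad|(X_1^i,\dots,X_1^n)|\le\eta\ell,\quad\sup_{-1\le t<0}\frac{|v(t)-P(t)|}{|t|^{g'}}\le\eta\ell\Big\}.$$
On $\Omega_0$, the visible variables at time $2$ equal $\ell\,\Xi(P/\ell)$. This gives the null set $\mathcal K=\ell\,\Xi(\mathcal G)$, and $\Phi$ is obtained by inverting $\Xi$.

*Probability of $\Omega_0$.* Let $|X_0|\le M$, and assume as we may that $\delta<1$. The hidden variables at time $2$ have a bounded density. They are bounded by some $M'$ with probability at least $1-\delta/3$.

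For every $r>0$, the set of points of $[-2M',2M']$ within distance $\epsilon_kr$ of $r(\mathbb Z+\frac12)$ has measure at most $CM'\epsilon_k$. (It is empty if $r>8M'$.) Apply this to the coordinates of $P(s_k)$, with $r=\ell\tau_k^g$, and integrate first in the constant coefficient of $P$. The conditions of rank $k\ge0$ in the definition of $\mathcal G$ then fail with probability at most $\delta/3+C\epsilon$, uniformly in $\ell$.

Choose $\epsilon$ with $C\epsilon\le\delta/3$; this fixes $\eta$. Then choose $\ell$ so large that the remaining conditions fail with probability at most $\delta/3$. We obtain $\mathbb P(\Omega_0)\ge1-\delta$.

The event $\Omega_0$ is determined by $X_1$ and the increments of $Z$ on $[1,2]$, which are independent. For any initial law, $X_1$ has an everywhere positive density. So $\mathbb P(\Omega_0)$, being positive for one initial law, is positive for all of them. This proves (1).

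*Non-uniqueness.* Take any weak solution $X$. Let $X^\pm$ coincide with $X$, except that on $\Omega_0$ and after time $2$ the visible variables are replaced by $\ell y^\pm(\cdot-2)$. Here $y^\pm$ are given by Proposition 5.4(2), applied to $P/\ell$ and $v/\ell$. Since $\Omega_0\in\mathcal F_2$, both processes are adapted, and both solve (1.1).

The event $\Omega_0$ and the process $y^+$ are Borel functions of $X_0$ and $X^1$, which we have not modified. Consider the set of paths for which $\Omega_0$ occurs and the visible variables follow $\ell y^+(\cdot-2)$ after time $2$. It has probability $\mathbb P(\Omega_0)$ under the law of $X^+$, and probability $0$ under the law of $X^-$. ∎

## Appendix: Proofs of the Technical Lemmas

**Proof of Lemma 2.1.** The scaling follows from that of $Z$. For $\xi\ne0$, the polynomial $s\mapsto B^*e^{sA^*}\xi$ is not identically zero. By [ND], $Y_1$ is therefore a symmetric stable vector whose characteristic function is at most $e^{-c|\xi|^\alpha}$. This settles (1) for $\alpha=2$.

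For $\alpha<2$, split the Lévy measure of $Y_1$ at radius $1$. The part with small jumps has a Schwartz characteristic function, hence a Schwartz density. So all derivatives of $p_1$ are integrable.

The support of this Lévy measure is a symmetric cone that spans the space. Any point is thus a finite sum of non-zero points of the support. For small $r$, the compound Poisson part with jumps larger than $r$ charges every neighbourhood of that point, and the remainder tends to $0$ in probability as $r\to0$. So $Y_1$ has full support. By stability, $p_1$ is the convolution of a continuous density with a law of full support. It is therefore positive.

The moment bound in (2) is classical [S, Theorem 25.18]. The last assertion follows from it by scaling and the Borel–Cantelli lemma along dyadic times. ∎

**Proof of Lemma 5.1.** Use Lagrange interpolation at the nodes $s_{k-r}$, $1\le r\le i-1$. For $|t|\le\tau_k$ and $r'\ne r$,
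$$\frac{|t-s_{k-r'}|}{|s_{k-r}-s_{k-r'}|}\le4\min(1,\lambda^{r-r'}).$$
The contribution of the $r$-th node is thus at most $C\tau_k^g\lambda^{-rg+r(r-1)/2}$. Finally,
$$rg-\frac{r(r-1)}2=\sum_{l=0}^{r-1}(g-l)\le\tilde Q^- .\qquad∎$$

**Proof of Lemma 5.2.** If $d\nu=1$, use linear interpolation. Otherwise, Hermite interpolation of the last block gives bounded controlled curves $\Gamma_a^0$ with the required endpoints. They are pairwise distinct outside a compact subinterval $I'$ of the interior.

For $w\in\mathcal V$, choose a controlled curve $\chi_w$, linear in $w$, which vanishes at both endpoints and equals $e^{sN}w$ on $I'$. Set $\Gamma_a=\Gamma_a^0+\chi_{w_a}$. If the $w_a$ are small, a collision can occur only on $I'$. It then requires $w_a-w_{a'}$ to lie on the smooth curve $s\mapsto e^{-sN}(\Gamma^0_{a'}-\Gamma_a^0)(s)$. That curve is Lebesgue-null because $d\nu\ge2$, so almost every small choice of the $w_a$ works. ∎

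**Proof of Lemma 5.3.** For $L=1$, equation (5.3) is equivalent to $(\frac d{ds}+1)^\nu\zeta_\nu=u$. Thus $-1$ is the only eigenvalue of $N+E\mathsf K$, and variation of constants gives the first bound. For the second, put $\bar u=(0,\dots,0,u_0)$, so that $(N+E\mathsf K)\bar u=-Eu_0$. Then $\zeta-\bar u$ solves the same linear equation with source $LEu_1-\dot{\bar u}$. ∎
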